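\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Pyjamas need many layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(\eps)$ be the set of complex numbers whose real part is within $\eps$ of an integer. The quantitative Pyjama Problem asks how many rotations of $E(\eps)$ are needed to cover the plane. The lower bounds in the literature are within a constant factor of the volume bound $\eps^{-1}/2$, while a heuristic of Manners suggests that about $\eps^{-1}\log(\eps^{-1})\log\log(\eps^{-1})$ rotations should suffice. We show that a power of the logarithm is necessary: every covering uses more than $\eps^{-1}(\log \eps^{-1})^{1/70}$ rotations once $\eps$ is small. The proof combines reduction modulo primes with a local lemma for events that depend on linear forms. It uses the recently established zero-free half-plane for Dedekind zeta functions.
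\end{abstract}

\maketitle

\section{Introduction}

For $\eps>0$, the \emph{pyjama stripe} is the set
$$E(\eps):=\{z\in\C:\|\Re(z)\|<\eps\},$$
where $\|\cdot\|$ denotes distance to the nearest integer. Iosevich, Kolountzakis, and Matolcsi~\cite{IKM} asked whether finitely many rotations of $E(\eps)$ about the origin can always cover $\C$. After partial progress by Malikiosis, Matolcsi, and Ruzsa~\cite{MMR}, Manners~\cite{Man} proved that they can. Green~\cite[Problem 41]{Green} asked how many rotations are needed. Kravitz and Leng~\cite{KL} gave the first upper bound, $\exp\exp\exp(\eps^{-O(1)})$, and Li~\cite{Li} recently lowered it to $\exp((\log\eps^{-1})^{O(1)})$. A heuristic of Manners, reported in~\cite{KL}, suggests that on the order of $\eps^{-1}\log(\eps^{-1})\log\log(\eps^{-1})$ rotations should be enough.

Less is known in the other direction. Comparing densities shows that $\eps^{-1}/2$ rotations are necessary. Kravitz and Leng, and independently Gowers, raised the constant to $\pi/2$ (see~\cite{Li}). Li raised it to $\pi/2+1/300$ and proposed a superlinear bound as the next target. The difficulty, as explained in~\cite{KL}, is that $O(\eps^{-1})$ \emph{dilations} of the stripe do cover the plane. A superlinear bound must therefore detect the difference between rotating and dilating. Our main result gains a power of the logarithm.

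\begin{theorem}\label{thm:main}
For all sufficiently small $\eps>0$, every covering of the plane by rotations of $E(\eps)$ uses more than $\eps^{-1}(\log\eps^{-1})^{1/70}$ rotations.
\end{theorem}

Thus in any covering the average point lies under at least $(\log\eps^{-1})^{1/70}$ layers of stripes. This matches the size in Manners's heuristic up to the exponent of the logarithm. We do not determine the correct exponent, and we have not optimized ours.

\subsection{Two inputs}
The arithmetic input is the following recent theorem of Cureton and Thorner, which extends work of OpenAI. We take the statement from~\cite{Li}, where it is given for all finite-order Hecke $L$-functions and is used for the upper bound.

\begin{theorem}[Zero-free half-plane]\label{thm:zero}
The Dedekind zeta function of a number field has no zeros with real part greater than $31/32$.
\end{theorem}

We use this theorem only in Lemma~\ref{lem:primes}. Any absolute constant less than $1$ could replace $31/32$, so the Generalized Riemann Hypothesis would also serve. The other results that we quote are standard.

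The probabilistic input is proved in this paper. It resembles the Lov\'asz Local Lemma~\cite{EL}, but its hypothesis concerns linear rank in place of a dependency graph. Write $\T:=\R/\Z$.

\begin{theorem}[Local lemma for linear forms]\label{thm:local}
Let $\lambda$ be sufficiently large, and set $\delta:=\lambda^{-15}$. Let $(v_j)$ be a finite family of nonzero, pairwise nonparallel vectors in $\Z^d$, and let $A_j\subseteq\T$ be a finite union of arcs of total measure $p_j$. Suppose that
$$\sum_j p_j\le\lambda\qquad\text{and}\qquad\sum_{j:\,v_j\in U}p_j\le\delta\dim U\quad\text{for every subspace }U\subseteq\Q^d.$$
Then the set of $x\in\T^d$ such that $v_j\cdot x\notin A_j$ for all $j$ has measure at least $e^{-6\lambda}$.
\end{theorem}

It is essential for us that $\delta$ depends polynomially on $\lambda$ and does not depend on the number of forms.

\subsection{Organization}
Section~\ref{sec:strategy} outlines the argument. Section~\ref{sec:prelim} sets up heights and isolates the structured part of a set of rotations. We treat this part in Section~\ref{sec:major}, and we prove Theorem~\ref{thm:local} in Section~\ref{sec:minor}. Section~\ref{sec:model} builds a model in which the two results can be combined. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:deduction} and close with some remarks in Section~\ref{sec:remarks}.

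\section{General strategy}\label{sec:strategy}

\subsection{The dual problem}
Let $\Theta$ be a finite set of unit complex numbers, and let $V$ be its $\Q$-span, with the discrete topology. As in~\cite{MMR,Man}, we work with characters $\chi:V\to\T$. Say that $\theta\in\Theta$ is \emph{hit} if $\|\chi(\theta)\|\le\eps$, and let $Z=Z(\chi)$ be the set of hit elements. The characters $v\mapsto\Re(zv)$, for $z\in\C$, separate the points of $V$ and hence are dense in $\widehat V$. The condition $Z=\emptyset$ is open. So if some character has $Z=\emptyset$, then the stripes $\theta^{-1}E(\eps)$ do not cover the plane.

A random character has $2\eps|\Theta|$ hits on average. When this number is a small power of $\log\eps^{-1}$, we will produce a character with no hits by combining two mechanisms.

\subsection{Major and minor arcs}
Suppose first that every $\theta$ is a rational combination of a few basis elements, with coefficients that are not too complicated. The equations $\theta\overline\theta=1$ then form a polynomial system in few variables, and this system has a solution modulo many primes $p\asymp\eps^{-1}$. The equations force every $\theta$ to be \emph{nonzero} modulo $p$, so we obtain a character of order $p$ with no hits. This extends the obstruction to periodic coverings found in~\cite{MMR}. It is the only place where rotations differ from dilations. The passage from complex solutions to solutions modulo small primes follows an idea of Koiran~\cite{Koi}.

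Suppose instead that every subspace of small dimension contains only a small part of $\Theta$. Then Theorem~\ref{thm:local} shows that a random character has a reasonable chance of having no hits.

\subsection{Combining the two cases}
In general we split off a structured \emph{core}, fix the character on it approximately, and choose the rest at random. The obstacle is that $\Theta$ may have small rank only because of relations with enormous coefficients. Such relations make the first mechanism useless, and they violate the hypothesis of the second. We therefore construct a \emph{model} $V^\sharp$ in which they are discarded. An inclusion-exclusion formula shows that the probability of having no hits is nearly the same in $V$ and in $V^\sharp$.

\section{Heights and the core}\label{sec:prelim}

\subsection{Notation}
Asymptotic notation refers to the limit $\eps\to0$, and implied constants are absolute. Set
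$$L:=\log\eps^{-1},\quad\lambda:=2L^{1/70},\quad\delta:=\lambda^{-15},\quad k:=\lfloor\lambda^2\rfloor,\quad\eta:=e^{-\lambda^3},\quad\Lambda:=e^{\lambda^{17}}.$$
The quantities $L^k$, $\eta^{-1}$, and $\exp(O(\lambda^{16}))$ are all $\Lambda^{o(1)}$, and $\Lambda=\eps^{-o(1)}$.

Fix a nonempty set $\Theta$ of $N$ unit complex numbers with $2\eps N\le\lambda$. Since $E(\eps)=-E(\eps)$, we may assume that no two of its elements are antipodal. Our goal is to find a character of $V$ with $Z=\emptyset$. A \emph{random character} of a $\Q$-vector space is always distributed according to Haar measure.

Let $S$ be a finite list in a $\Q$-vector space. A \emph{relation} on $S$ is a nontrivial integer combination of its entries that vanishes. The \emph{height} of a relation is the logarithm of the $\ell^1$-norm of its coefficients, and an \emph{$H$-relation} is a relation of height at most $H$. We call $S$ \emph{$H$-independent} if it has no $H$-relation. Write $\spn_H(S)$ for the set of vectors $v$ that have a nonzero coefficient in some $H$-relation on $(S,v)$. We will repeatedly use the fact that eliminating an entry between an $H$-relation and an $H'$-relation gives coefficients of $\ell^1$-norm at most $e^{H+H'}$. The standard basis of $\Q^r$ is $e_1,\dots,e_r$.

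\subsection{Choosing the core}

\begin{lemma}\label{lem:core}
There are a list $B=(b_1,\dots,b_n)$ of $n\le2\lambda^{16}$ elements of $\Theta$ and a number $\Lambda\le h\le\eps^{-o(1)}$ such that the following holds with
$$\Theta_0:=\Theta\cap\spn_h(B)\quad\text{and}\quad\Theta_1:=\Theta\cap\spn_{\Lambda^5h}(B).$$
\begin{enumerate}[(i)]
\item The list $B$ is $\Lambda^6h$-independent. In particular, each $\theta\in\Theta_1$ equals $c(\theta)\cdot B$ for a unique $c(\theta)\in\spn_{\Lambda^5h}(e_1,\dots,e_n)$.
\item For every $B'\subseteq\Theta$, we have $2\eps\,|(\Theta\cap\spn_{\Lambda^5h}(B,B'))\setminus\Theta_0|\le\delta\max(1,|B'|)$.
\item If $z\in\C^n$ satisfies $|c(\theta)\cdot z|=1$ for all $\theta\in\Theta_0$, then it does so for all $\theta\in\Theta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $M:=\exp(\lambda^{50})$, and choose $B\subseteq\Theta$ and an integer $s\ge1$ maximizing
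$$2\eps\,|\Theta\cap\spn_{M^s}(B)|-\delta|B|/2-\delta s/10.$$
Comparison with $(\emptyset,1)$ gives $|B|\le2\lambda^{16}$ and $s\le10\lambda^{16}+1$. If $B$ had an $M^{s+1}$-relation, then deleting an element involved in it and increasing $s$ by $2$ would increase the displayed quantity. So $B$ is $M^{s+1}$-independent. Comparison with $(B\cup B',s+1)$ now shows that (i) and (ii) hold for every $h$ with $M^s\le h\le\Lambda^{-6}M^{s+1}$.

This range contains $h_i:=\Lambda^{5i}M^s$ for $0\le i\le n^2+2$. The vectors $(c(\theta)\otimes c(\theta),1)$, for $\theta\in\Theta\cap\spn_{h_i}(B)$, span a subspace of $\Q^{n^2+1}$ that increases with $i$. Choose $i$ so that the subspaces for $i$ and $i+1$ agree, and set $h:=h_i$. Then (iii) holds because $|c\cdot z|^2-1$ is a linear function of $(c\otimes c,1)$. Finally, $\log h=O(\lambda^{66})=o(L)$.
\end{proof}

We fix these objects and call $\Theta_0$ the \emph{core}.

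\subsection{Approximate independence}
The next lemma says that a list with no relations of small height behaves like a linearly independent list. The denominators in $T$ below may have an enormous common multiple, so a direct Fourier expansion is too expensive. We adapt Razborov's proof~\cite{Raz} of Bazzi's theorem~\cite{Baz} that bounded independence fools Boolean formulas of depth two.

\begin{lemma}\label{lem:fool}
Let $r\le L$ and $H\ge L^3$. Let $Q\subseteq\T^r$ be a product of arcs of length at least $e^{-H}$. Let $T\subseteq\spn_H(e_1,\dots,e_r)$ consist of at most $e^{2L}$ nonzero vectors, and let $J_t\subseteq\T$ be an arc for each $t\in T$. If $v=(v_1,\dots,v_r)$ is an $L^3H$-independent list in any $\Q$-vector space, then
$$\PP\bigl((\chi(v_i))_i\in Q\text{ and }\chi(t\cdot v)\in J_t\text{ for all }t\in T\bigr)$$
differs by at most $e^{-L^2}|Q|$ from its value for the standard basis of $\Q^r$.
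\end{lemma}

\begin{proof}
Let $q^*$ be a common denominator for $T$. The event depends only on the character $t\mapsto\chi(t\cdot v)$ of $\frac1{q^*}\Z^r$, which is a point of $G:=\R^r/q^*\Z^r$. Let $\mathcal A\subseteq G$ be the corresponding set. Let $\Pi_W$ be the projection onto the frequencies of denominator at most $e^W$. It is convolution with a real measure on $G_0:=\Z^r/q^*\Z^r$, so it acts on each coset of $G_0$ separately.

\textbf{A tail estimate.} Let $F$ be a product of indicators of conditions of the form ``$t\cdot x$ lies in a given arc'', with $t\in T$. We claim that on each coset of $G_0$,
\begin{equation}\label{eq:tail}
\E|F-\Pi_WF|^2\ll\exp(-\Omega(W/H)).
\end{equation}
A point of $G_0$ is described by its base-$\ell$ digits, for the primes $\ell\mid q^*$. Number the digit positions from $1$. Group the positions in $[2^a,2^{a+1})$, across all $r$ coordinates, into one variable of weight $2^{a+1}\lceil\log_2\ell\rceil$. These variables are independent. Each condition in $F$ depends on variables of total weight at most $12H$. A function of variables of total weight at most $W$ has denominators at most $2^W$. So if $F=\sum_SF_S$ is the Efron--Stein decomposition, it suffices to bound $\sum_{w(S)>W}\|F_S\|_2^2$, where $w$ denotes total weight.

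Sample two independent values for each variable. For a variable of weight $w$, let the parity of $w$ new bits select one of the two values. This turns $F$ into a Boolean CNF of width at most $12H$. By~\cite{Mansour} (see also~\cite[Section 4.4]{OD}), such a CNF has Fourier mass $\ll\exp(-\Omega(W/H))$ above degree $W/2$. On the other hand, its Fourier coefficient at the set of all bits belonging to a set $S'$ of variables has mean square $\sum_{S\supseteq S'}2^{-|S|}\|F_S\|_2^2$. At least half of the subsets $S'\subseteq S$ have $w(S')\ge w(S)/2$, and~\eqref{eq:tail} follows.

\textbf{A majorant.} Widen each $J_t$ and each side of $Q$ by $e^{-5H}$ at both ends to obtain $J_t^+$, $Q^+$, and $\mathcal A^+$. We have $|Q^+\setminus Q|\ll re^{-4H}|Q|$. If $t\in T$ has denominator $q$, then the condition $t\cdot x\in J_t^+\setminus J_t$ confines the nonzero integer form $qt\cdot x$ to a set of measure at most $2e^{-4H}$. Given that $x\bmod\Z^r$ lies in $Q$, this has probability at most $2e^{-3H}$. Hence $|\mathcal A^+|\le|\mathcal A|+e^{-H}|Q|$.

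Order $T$, let $f_t$ be the indicator of $t\cdot x\notin J_t^+$, and set $F_t:=\prod_{t'<t}(1-f_{t'})$. Put
$$F:=\prod_t(1-f_t)=1-\sum_tf_tF_t\quad\text{and}\quad\widetilde F:=1-\sum_tf_t\,\Pi_WF_t.$$
Since $\widetilde F=1$ wherever $F=1$, we have $\widetilde F^2-F=(\widetilde F-F)^2$. By~\eqref{eq:tail}, we can choose $W=O(L^2H)$ so that this has mean at most $e^{-3L^2}$ on each coset of $G_0$. The nonnegative function $\one_{Q^+}\widetilde F^2$ majorizes $\one_{\mathcal A^+}$, and its frequencies have denominators at most $e^{2(H+W)}$.

Convolve this function with the product Fej\'er kernel on $\R^r$ whose spectrum is $[-e^{7H},e^{7H}]^r$. All but $O(re^{-H})$ of the mass of the kernel lies in $[-e^{-6H},e^{-6H}]^r$, and translation by a point of this cube maps $\mathcal A$ into $\mathcal A^+$. After multiplying by $1+O(re^{-H})$, we obtain a trigonometric polynomial that majorizes $\one_{\mathcal A}$ everywhere and has mean at most $|\mathcal A|+e^{-2L^2}|Q|$. Its frequencies lie in $\spn_{L^3H}(e_1,\dots,e_r)$, so no nonzero frequency $t$ has $t\cdot v=0$. The probability in the lemma is therefore at most $|\mathcal A|+e^{-2L^2}|Q|$.

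\textbf{The lower bound.} By the Erd\H os--Tur\'an--Koksma inequality, $\PP((\chi(v_i))_i\in Q)$ differs from $|Q|$ by at most $O(1)^re^{-L^2H}\le e^{-2L^2}|Q|$. The complement of our event within this one is a disjoint union of $|T|$ events of the same type, according to the first condition that fails. Applying the upper bound to each of them completes the proof.
\end{proof}

\section{Major arcs}\label{sec:major}

In this section we find a character that avoids the core. The character may be prescribed only to precision $\exp(-O(\Lambda h))$, since the remaining randomness is needed later.

\begin{proposition}[Major arcs]\label{prop:major}
There are a positive integer $D\le e^{\Lambda h}$ and a cube $Q\subseteq\T^n$ of side $e^{-2\Lambda h}$ such that a random character $\chi$ of $\Q^n$ satisfies
$$\PP\bigl(\|\chi(c(\theta))\|>\eps\text{ for all }\theta\in\Theta_1\ \big|\ (\chi(e_i/D))_i\in Q\bigr)\ge e^{-100\lambda}.$$
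\end{proposition}

There is nothing to prove if $n=0$, so assume that $n\ge1$. Set $P:=1/(10\eps)$.

\subsection{Reduction modulo primes}
We use the following form of the sample point theorem of Basu, Pollack, and Roy~\cite[Chapter 13]{BPR}. Consider at most $e^\tau$ quadratic polynomials in $m$ real variables, with integer coefficients of size at most $e^\tau$. Every realizable sign pattern is realized at a point with coordinates $f_i(t)/f_0(t)$, where $t$ is a real root of a nonzero polynomial $f$, and $f,f_0,\dots,f_m$ are integer polynomials of degree $2^{O(m)}$ with coefficients of size at most $\exp(2^{O(m)}\tau)$.

\begin{lemma}\label{lem:primes}
There are a number field $F\subseteq\C$ of degree $\Lambda^{o(1)}$, a vector $z$ with $z,\overline z\in F^n$, and a set $\mathcal P$ of $\gg P/L$ prime ideals of $F$ such that the following holds.
\begin{enumerate}[(i)]
\item We have $|c(\theta)\cdot z|=1$ for $\theta\in\Theta_1$, and $c(\theta)\cdot z\ne\pm c(\theta')\cdot z$ for distinct $\theta,\theta'\in\Theta_0$.
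\item The coordinates of $z$ have logarithmic Weil height at most $\Lambda^{o(1)}h$.
\item The norm of each $\mathfrak p\in\mathcal P$ is a prime in $[P,2P]$, and $z,\overline z$ are $\mathfrak p$-integral.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions $|c(\theta)\cdot z|^2=1$ and $|(c(\theta)\pm c(\theta'))\cdot z|^2>0$, for distinct $\theta,\theta'\in\Theta_0$, hold at $z=B$. Apply the sample point theorem with $m=2n$ and $\tau=O(h)$, and set $F:=\Q(t,i)$. Since $2^{O(n)}=\Lambda^{o(1)}$, this gives the degree bound and (ii), and the discriminant satisfies $\log|\Delta_F|\le\Lambda^{o(1)}h=\eps^{-o(1)}$. Part (i) follows from Lemma~\ref{lem:core}(iii).

Fix a nonzero smooth function $\varphi\ge0$ supported in $[1,2]$. The explicit formula and the standard count of zeros in unit intervals~\cite[Chapter 5]{IK}, together with Theorem~\ref{thm:zero}, give
$$\sum_{\mathfrak p,\ a\ge1}\varphi(\mathrm N\mathfrak p^a/P)\log\mathrm N\mathfrak p=P\int\varphi+O\bigl(P^{31/32}(\log|\Delta_F|+[F:\Q])\bigr).$$
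The terms in which $\mathrm N\mathfrak p^a$ is not prime contribute at most $P^{1/2+o(1)}$. So $\gg P/L$ ideals have prime norm in $[P,2P]$. A nonzero element of $F$ of height at most $H$ is a unit at all but $O([F:\Q]H)$ prime ideals. Hence only $\eps^{-o(1)}$ ideals need to be discarded to ensure (iii).
\end{proof}

\subsection{Clearing popular denominators}
Given $D$, let $q(\theta)$ denote the least common denominator of the entries of $Dc(\theta)$.

\begin{lemma}\label{lem:denom}
There is a positive integer $D\le e^{\Lambda h}$ such that for every prime $\ell$,
$$|\{\theta\in\Theta_0:\ell\mid q(\theta)\}|\le\frac N{\Lambda^{1/2}}\quad\text{and}\quad|\{\theta\in\Theta_0:\ell\mid q(\theta),\ q(\theta)<P\}|\le\frac N{\Lambda^{1/2}h}.$$
\end{lemma}

\begin{proof}
Start with $D=1$, and multiply $D$ by $\ell$ whenever one of the inequalities fails for $\ell$. The sums $\sum_{\Theta_0}\log q(\theta)$ and $\sum_{\Theta_0}\log\min(q(\theta),P)$ start at no more than $Nh$ and $NL$, and they never increase. A failure of the first inequality lowers the first sum by at least $N\Lambda^{-1/2}\log\ell$. A failure of the second lowers the second sum by at least $N\Lambda^{-1/2}h^{-1}\log\ell$. So the process stops with $\log D\le\Lambda^{1/2}h(1+L)$.
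\end{proof}

\subsection{The main argument}

\begin{proof}[Proof of Proposition~\ref{prop:major}]
Take $D$ from Lemma~\ref{lem:denom}, and remove from $\mathcal P$ the $\eps^{-o(1)}$ ideals that divide $D$. Set $\gamma(\theta):=q(\theta)Dc(\theta)\in\Z^n$. Choose $\mathfrak p\in\mathcal P$ uniformly, with norm $p$, and then choose $\xi\in\mathbb F_p^\times$ uniformly. Let $Q$ be the cube of side $e^{-2\Lambda h}$ centered at
$$y_0:=(\xi z\bmod\mathfrak p)/p\in\T^n,$$
and choose $y\in Q$ uniformly. The key identity is
$$(\gamma(\theta)\cdot z)(\gamma(\theta)\cdot\overline z)=q(\theta)^2D^2\qquad(\theta\in\Theta_1).$$
It shows that $\gamma(\theta)\cdot z$ is nonzero modulo $\mathfrak p$ whenever $q(\theta)<P$. In that case, given $\mathfrak p$, the point $\gamma(\theta)\cdot y_0$ is uniform among the nonzero multiples of $1/p$.

Condition $\chi$ on $(\chi(e_i/D))_i=y$, and lift $y$ to $\R^n$. Then
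$$\chi(c(\theta))=\gamma(\theta)\cdot(y+x)/q(\theta)\pmod1,$$
where $x=(x_\ell)_\ell$ has independent uniform components $x_\ell\in\Z_\ell^n$. The event that $\theta$ is hit, meaning here that $\|\chi(c(\theta))\|\le\eps$, depends only on the $x_\ell$ with $\ell\mid q(\theta)$.

We give each $\theta\in\Theta_1$ a \emph{window} of at most $2L$ primes and a \emph{weight} $\pi_\theta$. If $q(\theta)<P$, then the window consists of all primes dividing $q(\theta)$, and
$$\pi_\theta:=q(\theta)^{-1}\one\bigl[\|\gamma(\theta)\cdot y\|\le q(\theta)\eps\bigr].$$
Otherwise the window is a minimal set of primes whose contribution to $q(\theta)$ is at least $P$, and $\pi_\theta:=12\eps$. In both cases, $\theta$ is hit with probability at most $\pi_\theta$ given all of the $x_\ell$ outside its window.

\textbf{Moments of the weights.} Averaging over $\xi$ with $y-y_0$ fixed gives $\E\pi_\theta\le13\eps$ for every $\theta\in\Theta_1$.

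Now let $\theta\in\Theta_0$ have $q:=q(\theta)<P$. We have $|\gamma(\theta)\cdot(y-y_0)|\le q\eps$, so $\pi_\theta\ne0$ requires
$$\xi\,\gamma(\theta)\cdot z\equiv a\pmod{\mathfrak p}\quad\text{for some integer }0<|a|\le2q\eps p<q.$$
In particular, $\pi_\theta=0$ if $q=1$. Suppose that a second element $\theta'\in\Theta_0$, with $q':=q(\theta')<P$, satisfies such a congruence with an integer $a'$. Then $\mathfrak p$ divides
$$a'q\,c(\theta)\cdot z-aq'\,c(\theta')\cdot z.$$
This number is nonzero by Lemma~\ref{lem:primes}(i), and it has height at most $\Lambda^{o(1)}h$. So each of the at most $4qq'$ pairs $(a,a')$ arises from at most $\Lambda^{o(1)}h$ ideals $\mathfrak p$, with at most one $\xi$ for each. Therefore
$$\E\pi_\theta\pi_{\theta'}\le\Lambda^{o(1)}h\eps^2.$$

Let $m_\ell$ be the total weight of the $\theta\in\Theta_0$ with $\ell\mid q(\theta)$ and $q(\theta)<P$. By Lemma~\ref{lem:denom}, the off-diagonal terms of $\sum_\ell\E m_\ell^2$ contribute at most
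$$2LN\cdot\frac N{\Lambda^{1/2}h}\cdot\Lambda^{o(1)}h\eps^2\le\Lambda^{-1/2+o(1)}.$$
The diagonal terms contribute at most $26L\eps\sum1/q(\theta)$, where the sum is over core elements with $q(\theta)\ge2$. This is at most $\Lambda^{-1/4+o(1)}$, because at most $N\Lambda^{-1/4}$ core elements have $2\le q(\theta)\le\Lambda^{1/4}$.

By Markov's inequality, Lemma~\ref{lem:core}(ii), and Lemma~\ref{lem:denom}, with probability at least $1/2$ we have
\begin{equation}\label{eq:weights}
\sum_{\theta\in\Theta_0}\pi_\theta\le30\lambda,\qquad\sum_{\theta\in\Theta_1\setminus\Theta_0}\pi_\theta\le\frac14,\qquad\max_\ell\sum_{\theta\in\Theta_0:\ \ell\mid q(\theta)}\pi_\theta\le2\Lambda^{-1/10}.
\end{equation}

\textbf{Avoiding the hits.} Fix $y$ satisfying~\eqref{eq:weights}, and note that every core element has weight $o(1)$. We run the induction from the Lov\'asz Local Lemma to show that
$$\PP(\theta\text{ is hit}\mid\text{no element of $T$ is hit})\le2\pi_\theta\qquad(\theta\in\Theta_1,\ T\subseteq\Theta_0).$$
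Let $T'$ consist of the $\theta'\in T$ such that $q(\theta')$ has a prime factor in the window of $\theta$. Given that there is no hit in $T\setminus T'$, the element $\theta$ is hit with probability at most $\pi_\theta$. Under the same condition, by induction on $|T|$, there is a hit in $T'$ with probability at most $8L\Lambda^{-1/10}\le1/2$. This proves the claim.

Hence $\Theta_1$ has no hit with probability at least $\frac12\prod_{\Theta_0}(1-2\pi_\theta)\ge\frac12e^{-90\lambda}$. Averaging shows that some choice of $(\mathfrak p,\xi)$ gives a cube with the required property.
\end{proof}

\section{Minor arcs}\label{sec:minor}

This section proves Theorem~\ref{thm:local} and is independent of the rest of the paper. Here asymptotic notation refers to $\lambda\to\infty$.

We reveal $x$ gradually along a Brownian motion, and we sound an alarm when an event reaches a small conditional probability $\alpha$. This device is borrowed from Beck's algorithmic Local Lemma~\cite{Beck}. The alarmed forms will be almost orthogonal, so each alarm comes true with probability close to $\alpha$ even if all earlier alarms were false. The main point is that this conditioning hardly inflates any event depending on two of the forms.

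\subsection{Isotropic position}
We need a variant of the normalization of Barthe~\cite{Bar} and Forster~\cite{For}.

\begin{lemma}\label{lem:isotropic}
There is a positive definite matrix $\Sigma$ such that the unit vectors $u_j:=\Sigma^{1/2}v_j/|\Sigma^{1/2}v_j|$ satisfy $\sum_jp_j(u_j\cdot w)^2\le2\delta|w|^2$ for all $w\in\R^d$.
\end{lemma}

\begin{proof}
Consider $f(\Sigma):=\sum_jp_j\log(v_j\cdot\Sigma v_j)-2\delta\log\det\Sigma+\tr\Sigma$, and let $\sigma_1,\dots,\sigma_d$ be the eigenvalues of $\Sigma$. There is a constant $C$, depending only on the $v_j$, such that the quadratic form $\Sigma$ has norm at most $Ct$ on the span of $\{v_j:v_j\cdot\Sigma v_j\le t\}$. The $p_j$ of these vectors therefore sum to at most $\delta|\{i:\sigma_i\le Ct\}|$. Integrating against $dt/t$ over $(0,1)$ gives
$$f(\Sigma)\ge\sum_i\bigl(\sigma_i-2\delta\log\sigma_i-\delta\log_+(C/\sigma_i)\bigr).$$
So $f$ attains a minimum. The vanishing of its gradient there says that $\sum_jp_ju_ju_j^{\mathsf T}=2\delta\,\mathrm{Id}-\Sigma$.
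\end{proof}

\subsection{Alarms}
Set
$$\alpha:=\lambda^{-4},\quad\alpha_\pm:=\alpha(1\pm\lambda^{-1.1}),\quad K:=\lambda^{3/5},\quad a:=\lambda^{-7/4},\quad m:=\lceil4\lambda/\alpha\rceil.$$
Then $(1-\alpha)^{-m}\le e^{5\lambda}$ and $me^{5\lambda}\exp(-\Omega(K^2))=o(1)$.

Let $X_0$ be uniform on $\T^d$, let $W$ be an independent standard Brownian motion in $\R^d$, and set $X_t:=X_0+\Sigma^{1/2}W_t$. Let $(\mathcal F_t)$ be the filtration generated by $X_0$ and $W$. For a fixed time $T$, the point $X_T$ is uniform and independent of $W$. Let $E_j$ be the event $v_j\cdot X_T\in A_j$. Since $p_j\le\delta<\alpha/2$, we can choose $T$ so large that $\PP(E_j\mid\mathcal F_0)<\alpha$ for all $j$.

Call $j$ \emph{alarmed} if the continuous martingale $\PP(E_j\mid\mathcal F_t)$ reaches $\alpha$, and let $\tau_j<T$ be the first time it does so. The event $E_j$ can occur only if $j$ is alarmed, so $j$ is alarmed with probability $p_j/\alpha$. For alarmed $j$, put
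$$\zeta_j:=(W_T-W_{\tau_j})/\sqrt{T-\tau_j}.$$
Given $\mathcal F_{\tau_j}$, this is a standard Gaussian vector, and $E_j$ says that $u_j\cdot\zeta_j$ lies in a certain set of Gaussian measure $\alpha$. List the alarmed indices in chronological order as $j_1,j_2,\dots$, breaking ties by index. Let $T_r:=\tau_{j_r}$, or $T_r:=T$ if there are fewer than $r$ alarms.

\begin{lemma}\label{lem:step}
Suppose that there are at least $r$ alarms. Let $U\subseteq\R^d$ be a subspace determined by $\mathcal F_{T_r}$. Suppose that the projection of $u_{j_r}$ to $U$ is $a'w$, where $0\le a'\le a$ and $w\in U$ is a unit vector (or $a'=0$ and $w=0$). Condition on $\mathcal F_{T_r}$ and on the projection to $U$ of the whole path $W$. If $|w\cdot\zeta_{j_r}|\le3K$, then the conditional probability of $E_{j_r}$ lies in $[\alpha_-,\alpha_+]$.
\end{lemma}

\begin{proof}
Conditionally, $u_{j_r}\cdot\zeta_{j_r}$ is Gaussian with mean $O(aK)$ and variance $1-a'^2$. On $[-\log\lambda,\log\lambda]$, its density is the standard one times $1+O(aK\log\lambda)=1+o(\lambda^{-1.1})$. Both distributions have mass $o(\lambda^{-6})$ outside this interval.
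\end{proof}

An alarm depends on the whole path, so we compare it with an event that depends only on $X_T$. Let $A_j^*\subseteq\T$ be the image of the union of all real intervals in which the periodic lift of $A_j$ has density at least $\alpha/(2K)$. Let $E_j^*$ be the event $v_j\cdot X_T\in A_j^*$, which contains $E_j$ up to a null set. The Hardy--Littlewood maximal inequality gives
\begin{equation}\label{eq:maximal}
\PP(E_j^*)\ll Kp_j/\alpha.
\end{equation}
The events $E_j^*$ are pairwise independent because the $v_j$ are pairwise nonparallel. Write $\Pi_{ii'}$ for the orthogonal projection onto the span of $u_i,u_{i'}$, where $i=i'$ is allowed.

\begin{lemma}\label{lem:bad}
Outside an event $\mathcal B$ of probability $\exp(-\Omega(K^2))$, the following holds for every alarmed $j$. The event $E_j^*$ occurs, and $|\Pi_{ii'}\zeta_j|\le2K$ whenever $E_i^*$ and $E_{i'}^*$ occur.
\end{lemma}

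\begin{proof}
The expected number of alarms is at most $\lambda/\alpha$, so we may assume that $|u_j\cdot\zeta_j|\le K$ for all alarmed $j$. A set of Gaussian measure $\alpha$ meets $[-K,K]$ in Lebesgue measure at least $\alpha$. Hence $E_j^*$ occurs for all alarmed $j$.

By~\eqref{eq:maximal} and Markov's inequality, we may also assume that at most $e^{K^2/8}$ of the events $E_i^*$ occur. Fix $j$, and condition on $X_T$ and on the path $u_j\cdot W$. These determine all of the $E_i^*$, whether $j$ is alarmed, and $\tau_j$. The component of $\zeta_j$ orthogonal to $u_j$ is still standard Gaussian. Its projection to a given plane is longer than $K$ with probability at most $e^{-K^2/2}$. A union bound over $i,i',j$ costs at most $(\lambda/\alpha)e^{K^2/4-K^2/2}$.
\end{proof}

\subsection{The main argument}
Say that the first $r$ alarms are \emph{regular} if they exist and
$$\sum_{s<s'\le r}(u_{j_s}\cdot u_{j_{s'}})^2\le\lambda^{-4}.$$
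In this case the Gram matrix of $u_{j_1},\dots,u_{j_r}$ has all eigenvalues $1+o(1)$. Let $\mathcal G_r$ be the event that the first $r$ alarms are regular and none of $E_{j_1},\dots,E_{j_r}$ occurs. The event $\mathcal G_0$ always holds.

\begin{lemma}[Two-point bound]\label{lem:two}
Fix indices $i,i'$. Let $\mathcal E\subseteq E_i^*\cap E_{i'}^*$ be an event determined by $v_i\cdot X_T$ and $v_{i'}\cdot X_T$. If $\mathcal S_r\in\mathcal F_{T_r}$ are pairwise disjoint events, then
$$\sum_{r=1}^m(1-\alpha)^{-(r-1)}\,\PP\bigl((\mathcal G_{r-1}\cap\mathcal S_r\cap\mathcal E)\setminus\mathcal B\bigr)\le2\PP(\mathcal E).$$
\end{lemma}

\begin{proof}
Write $\Pi:=\Pi_{ii'}$, and let $\mathcal H$ be the $\sigma$-algebra generated by $X_0$ and the path $\Pi W$. Then $\mathcal E\in\mathcal H$.

We classify the alarms in order as kept or skipped. Let $U_r$ be the span of $u_i$, $u_{i'}$, and the vectors $u_{j_s}$ of the kept alarms $s<r$. The $r$-th alarm is \emph{kept} if the projection of $u_{j_r}$ to $U_r$ has length at most $a$.

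If the first $r$ alarms are regular, then at most $3a^{-2}$ of them are skipped. Indeed, $U_{r+1}$ is the orthogonal sum of the span of the kept vectors and a space of dimension at most $2$. The squared projections of the skipped vectors to these two spaces sum to $o(1)$ and to at most $2+o(1)$, respectively.

Let $\mathcal C_r$ be the event that the first $r$ alarms are regular and $|\Pi\zeta_{j_s}|\le2K$ for all $s\le r$. Define
$$Y_r:=\one_{\mathcal C_r}\prod_{s\le r\text{ kept}}\frac{1-\one_{E_{j_s}}}{1-\alpha_-}.$$
Let $\mathcal H_r$ be generated by $\mathcal H$, $\mathcal F_{T_{r+1}}$, and the events $E_{j_s}$ for the kept $s\le r$. Then $Y_r$ is $\mathcal H_r$-measurable, and $\mathcal C_r,\mathcal S_r\in\mathcal H_{r-1}$.

When the $r$-th alarm is kept, apply Lemma~\ref{lem:step} with $U=U_r$. The conditioning in that lemma refines $\mathcal H_{r-1}$. On $\mathcal C_r$, the requirement $|w\cdot\zeta_{j_r}|\le3K$ holds outside the event $\mathcal D_r$ that $|(w-\Pi w)\cdot\zeta_{j_r}|>K$. Moreover, $\PP(\mathcal D_r\mid\mathcal F_{T_r},\mathcal H)\le2e^{-K^2/2}$. (Let $\mathcal D_r$ fail if there is no kept $r$-th alarm.) Thus
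$$\E(Y_r\mid\mathcal H_{r-1})\le Y_{r-1}+e^{5\lambda}\PP(\mathcal D_r\mid\mathcal H_{r-1}).$$
Stop at time $r-1$ on $\mathcal S_r$, and at time $m$ if no $\mathcal S_r$ occurs. Optional stopping gives
$$\sum_{r=1}^m\E(Y_{r-1}\one_{\mathcal S_r}\mid\mathcal H)\le1+o(1).$$
On $(\mathcal G_{r-1}\cap\mathcal E)\setminus\mathcal B$, the event $\mathcal C_{r-1}$ holds. Since $\alpha a^{-2}$ and $m(\alpha-\alpha_-)$ are $o(1)$, we have $Y_{r-1}\ge(1-o(1))(1-\alpha)^{-(r-1)}$ there. Integrating over $\mathcal E$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $p_*$ be the probability that no $E_j$ occurs, and suppose that $p_*<e^{-6\lambda}$.

Let $\mathcal S_r$ be the event that there are at least $r$ alarms and regularity first fails at the $r$-th. Set $\iota_r:=(1-\alpha)^{-(r-1)}\PP(\mathcal G_{r-1}\cap\mathcal S_r)$. On $\mathcal S_r\setminus\mathcal B$, we have $\sum_{i<i'}(u_i\cdot u_{i'})^2\one_{E_i^*\cap E_{i'}^*}>\lambda^{-4}$. Lemma~\ref{lem:two}, pairwise independence, \eqref{eq:maximal}, and Lemma~\ref{lem:isotropic} therefore give
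$$\sum_{r\le m}\iota_r\le2\lambda^4\sum_{i<i'}(u_i\cdot u_{i'})^2\,\PP(E_i^*)\PP(E_{i'}^*)+o(1)\ll\lambda^4(K/\alpha)^2\lambda\delta+o(1)=o(1).$$

Let $\mathcal R_r$ be the event that $\mathcal G_{r-1}$ holds and the first $r$ alarms are regular. If $\mathcal G_{r-1}$ holds and there is no $r$-th alarm, then no $E_j$ occurs. Hence
$$\PP(\mathcal R_r)\ge\PP(\mathcal G_{r-1})-\PP(\mathcal G_{r-1}\cap\mathcal S_r)-p_*.$$
On $\mathcal R_r$, the projection of $u_{j_r}$ to the span of the earlier alarmed vectors has squared length at most $2\lambda^{-4}\le a^2$. Lemma~\ref{lem:step}, applied with this span, shows that
\begin{equation}\label{eq:true-alarm}
\alpha_-\PP(\mathcal R_r)-2e^{-K^2/2}\le\PP(\mathcal R_r\cap E_{j_r})\le\alpha_+\PP(\mathcal R_r)+2e^{-K^2/2}.
\end{equation}
Since $\mathcal G_r=\mathcal R_r\setminus E_{j_r}$, the numbers $g_r:=(1-\alpha)^{-r}\PP(\mathcal G_r)$ satisfy $g_0=1$ and
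$$g_r\ge(1-o(1/m))g_{r-1}-\iota_r-e^{5\lambda}\bigl(p_*+2e^{-K^2/2}\bigr).$$
So $g_r\ge1-o(1)$ for all $r\le m$. The lower bound in~\eqref{eq:true-alarm} now gives
$$\sum_{r=1}^m(1-\alpha)^{-(r-1)}\PP(\mathcal R_r\cap E_{j_r})\ge(1-o(1))\alpha m\ge(4-o(1))\lambda.$$
On the other hand, apply Lemma~\ref{lem:two} with $i=i'$, with $\mathcal E=E_i$, and with the disjoint events $\{j_r=i\}$. Summing over $i$ bounds the same sum by $2\sum_ip_i+o(1)\le2\lambda+o(1)$. This is a contradiction.
\end{proof}

\section{A model of small height}\label{sec:model}

We return to the setting of Section~\ref{sec:prelim}. Fix $D,Q$ from Proposition~\ref{prop:major}, and set
$$B_*:=(b_1/D,\dots,b_n/D),\qquad H_1:=\Lambda^2h,\qquad H_2:=\Lambda^3h.$$
Let $\mu$ be Haar measure on $\widehat V$, restricted to the event $(\chi(b_i/D))_i\in Q$ and divided by $|Q|$. Call a tuple $I$ of elements of $\Theta$ \emph{free} if $(B_*,I)$ is $H_1$-independent. Then
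\begin{equation}\label{eq:free}
\mu(I\subseteq Z)\le3(3\eps)^{|I|}\qquad\text{for every free }I.
\end{equation}
To see this, recall that the indicator of an arc $J$ has a trigonometric majorant of degree $M$ and mean at most $|J|+1/M$~\cite[Chapter 1]{Mon}. Use $M=\lceil\eps^{-1}\rceil$ for each hit and $M=\lceil ne^{2\Lambda h}\rceil$ for each side of $Q$. By freeness, only the constant term of the product survives integration.

A \emph{model} is a $\Q$-vector space $V^\sharp$ spanned by vectors $\theta^\sharp$, for $\theta\in\Theta$, together with a linear map to $V$ sending each $\theta^\sharp$ to $\theta$. We put $(b_i/D)^\sharp:=b_i^\sharp/D$. A relation in $V$ \emph{lifts} if it also holds in $V^\sharp$. Define
$$\cl^\sharp(I):=\{\theta\in\Theta:\theta^\sharp\in\spn_{2H_1}(B_*^\sharp,I^\sharp)\}.$$
Let $\mathcal N_I\subseteq\widehat V$ be the event that $I\subseteq Z$, that $|Z\cap\cl^\sharp(I)|\le\eta^{-1}$, and that for some $\theta\in Z$ there is an $H_1$-relation on $(B_*,I,\theta)$ that does not lift.

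\begin{proposition}\label{prop:model}
There are a model and a permutation-invariant family of \emph{good} tuples such that the following holds for $0\le j\le k$.
\begin{enumerate}[(i)]
\item If $B'\subseteq\Theta$ has size at most $L$ and $\theta^\sharp$ lies in the $\Q$-span of $B'^\sharp$, then $\theta^\sharp\in\spn_{\Lambda^5h}(B'^\sharp)$. Also, $\theta^\sharp$ lies in the $\Q$-span of $B^\sharp$ for every $\theta\in\Theta_0$.
\item All but at most $2k\eta N^j$ tuples in $\Theta^j$ are good. If $I$ is good, then every $H_2$-relation on $(B_*,I)$ lifts.
\item The sum of $\mu(\mathcal N_I)$ over the good free tuples $I\in\Theta^j$ is at most $k\eta(3\eps N)^j$.
\end{enumerate}
\end{proposition}

\subsection{A doubling argument}
For a list $S$, let $d_S(\theta,\theta')$ be the least height of a relation on $(S,\theta,\theta')$ in which both $\theta$ and $\theta'$ have nonzero coefficients, or $\infty$ if there is none. This function is symmetric and satisfies the triangle inequality, and $d_S(\theta,\theta)\le\log2$.

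Given a list $S$, a free tuple $J$, and a character, call $\theta\in Z$ \emph{exposed} if the following three conditions hold:
\begin{itemize}
\item $\theta\notin\spn_{2H_1}(B_*,J)$;
\item some \emph{partner} $\theta'\in Z$ has $d_{(B_*,J)}(\theta,\theta')\le H_1$ and $d_S(\theta,\theta')>H_2$;
\item at most $\eta^{-1}$ elements $\theta''\in Z$ have $d_{(B_*,J)}(\theta,\theta'')\le2H_1$ and $d_S(\theta,\theta'')\le H_2$.
\end{itemize}
The proof of the next lemma is in the spirit of the rank bounds that come from two-query locally decodable codes; see~\cite{DS}.

\begin{lemma}\label{lem:doubling}
There is a list $S$, consisting of $B_*$ and $\Lambda^{o(1)}$ elements of $\Theta$, such that for $1\le j\le k$,
\begin{equation}\label{eq:exposed}
\sum_{J\in\Theta^{j-1}\text{ free}}\ \int_{J\subseteq Z}|\{\theta:\theta\text{ is exposed}\}|\,d\mu\le\eta(3\eps N)^j.
\end{equation}
\end{lemma}

\begin{proof}
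We maintain a list $S$ and a radius $\rho\le H_2/2$, starting from $B_*$ and $H_1$. Let $\nu(\theta)$ be the number of elements of $\Theta$ within $d_S$-distance $\rho$ of $\theta$. Say that $\theta$ \emph{doubles} for $J$ if appending $J$ to $S$ and adding $2H_1$ to $\rho$ would at least double $\nu(\theta)$.

Suppose that $d_{(B_*,J)}(\theta,\theta')\le2H_1$ and $d_S(\theta,\theta')>H_2$. Then the current balls around $\theta,\theta'$ are disjoint, and each new ball contains both of them. So at least one of $\theta,\theta'$ doubles.

Let $\Theta_J$ be the set of $\theta$ such that $\theta$ doubles for $J$ and $(J,\theta)$ is free. We claim that there are at most $(1+\eta^{-1})|Z\cap\Theta_J|$ exposed elements. If $\theta$ is exposed with partner $\theta'$, then the first condition in the definition shows that both $(J,\theta)$ and $(J,\theta')$ are free. So each exposed element outside $\Theta_J$ has a partner in $Z\cap\Theta_J$. Two such elements with the same partner are within $d_{(B_*,J)}$-distance $2H_1$. Neither doubles, so they are also within $d_S$-distance $H_2$. By the third condition, at most $\eta^{-1}$ of them share a partner. This proves the claim.

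By~\eqref{eq:free}, the left side of~\eqref{eq:exposed} is at most $6\eta^{-1}(3\eps)^j\sum_J|\Theta_J|$. So if~\eqref{eq:exposed} fails, then $|\Theta_J|\ge\eta^2N/6$ for some $J$. Append this $J$ to $S$ and add $2H_1$ to $\rho$. The average of $\log_2\nu(\theta)$ increases by at least $\eta^2/6$. This average never exceeds $\log_2N$, so the process ends after $\Lambda^{o(1)}$ steps. In particular, $\rho\le H_2/2$ throughout.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Take $S$ from Lemma~\ref{lem:doubling}, and set $\Delta:=\Lambda^4h$.

\textbf{Anchors.} Let $f(\theta)$ be the probability that $\theta\in\spn_{2H_2}(S,J)$ for a uniform $J\in\Theta^k$. Form $S^+$ by appending $\lceil\eta^{-1}\rceil$ independent such tuples to $S$. Call $\theta$ \emph{anchored} if $\theta\in\spn_{2H_2}(S^+)$. Since $f(1-f)^{1/\eta}\le\eta$, we can fix $S^+$ so that the sum of $f(\theta)$ over the unanchored $\theta$ is at most $\eta N$.

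\textbf{Parts.} Join two elements of $\Theta$ if their $d_S$-distance is at most $H_2$. We partition this graph by the standard ball-growing procedure~\cite{Awe}. Pick a vertex, and let $G_t$ be the ball of radius $t$ around it in the remaining graph. There is some $1\le t\ll\eta^{-1}L$ with $|G_{t+1}|\le(1+\eta)|G_{t-1}|$. Remove $G_t$ as a part, and repeat.

Every element is within $d_S$-distance $\Delta$ of the center of its part. Call an element \emph{padded} if all of its neighbors lie in its part. An edge that is cut at a given step has both ends in $G_{t+1}\setminus G_{t-1}$, so at most $\eta N$ elements are not padded.

\textbf{The model.} Let $V^\sharp$ be the quotient of $\Q^\Theta$ by all $\Delta$-relations of $V$ on the lists $(S^+,\theta,\theta')$ with $\theta,\theta'$ in the same part. Eliminating anchored elements one at a time gives the following lifting rule.
\begin{quote}
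$(\star)$ An $H_2$-relation lifts if it involves only $B_*$, at most $k$ anchored elements, and at most two further elements that lie in a single part.
\end{quote}

The second statement of (i) follows from $(\star)$, since $h+\log D\le H_2$. For the first, express each $\theta^\sharp$ in terms of $S^+$ and the center of its part. This presents $V^\sharp$ with the entries of $S^+$ and the centers as generators. The defining relations have height $O(\Delta)$, and each involves at most one center. For each center that occurs in a relation, use one such relation to eliminate it from the others. We are left with at most one relation for each center, together with relations on $S^+$ alone, of which we need at most $|S^+|$. All of them still have height $O(\Delta)$.

A dependence between $\theta^\sharp$ and $B'^\sharp$ cannot use the relation of a center whose part misses $B'\cup\{\theta\}$. It is therefore governed by a linear system with $O(|S^+|+L)=\Lambda^{o(1)}$ equations and unknowns, with integer coefficients of size $e^{O(\Delta)}$. Cramer's rule gives a solution of height at most $\Lambda\Delta$, which proves (i).

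For $I=(\theta_1,\dots,\theta_j)$, write $I_{-i}$ for $I$ with $\theta_i$ deleted. Call $I$ \emph{good} if every $\theta_i$ is padded and every $\theta_i$ that lies in $\spn_{2H_2}(S,I_{-i})$ is anchored. Each of these requirements fails for a proportion at most $k\eta$ of the tuples. In a good tuple, every entry involved in an $H_2$-relation on $(B_*,I)$ is anchored. So (ii) follows from $(\star)$.

For (iii), we need a second lifting rule, valid for good $I$.
\begin{quote}
$(\star\star)$ A $2H_1$-relation on $(B_*,I,\theta)$ lifts if $d_S(\theta,\theta_i)\le H_2$ for some $i$.
\end{quote}
Indeed, $\theta$ and $\theta_i$ lie in the same part because $\theta_i$ is padded. If the relation involves $\theta_l$ with $l\ne i$, then eliminating $\theta$ shows that $\theta_l\in\spn_{2H_2}(S,I_{-l})$, so $\theta_l$ is anchored. Thus $(\star)$ applies.

Now let $I$ be good and free, and suppose that $\mathcal N_I$ occurs. Take $\theta\in Z$ and an $H_1$-relation on $(B_*,I,\theta)$ that does not lift. It involves $\theta$ because $I$ is free, and it involves an unanchored $\theta_i$ by $(\star)$. We check that $\theta_i$ is exposed for $J=I_{-i}$. The first condition holds because $I$ is good and $\theta_i$ is unanchored. By $(\star\star)$, we have $d_S(\theta,\theta_i)>H_2$, so $\theta$ is a partner. Again by $(\star\star)$, every element counted in the third condition lies in $Z\cap\cl^\sharp(I)$, which has size at most $\eta^{-1}$. Summing~\eqref{eq:exposed} over the $j$ choices of $i$ gives (iii).
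\end{proof}

\section{Deduction of the main theorem}\label{sec:deduction}

Fix the model from Proposition~\ref{prop:model}. Define the measure $\mu^\sharp$ and the hit set $Z\subseteq\Theta$ for characters of $V^\sharp$ just as for characters of $V$. The bound~\eqref{eq:free} also holds for $\mu^\sharp$, with freeness interpreted in $V^\sharp$.

\begin{lemma}\label{lem:in-model}
We have $\mu^\sharp(Z=\emptyset)\ge e^{-106\lambda}$.
\end{lemma}

\begin{proof}
Let $U$ be the $\Q$-span of $B^\sharp$. By Proposition~\ref{prop:model}(i) and Lemma~\ref{lem:core}(i), the list $B^\sharp$ is a basis of $U$. For the same reason, if $\theta^\sharp\in U$, then $\theta\in\Theta_1$ and $\theta^\sharp=c(\theta)\cdot B^\sharp$. So Proposition~\ref{prop:major} shows that the characters with no hit in $U$ have $\mu^\sharp$-measure at least $e^{-100\lambda}$.

Condition on the restriction of the character to $U$. The character is then a fixed extension plus a random character $\chi'$ of $V^\sharp/U$. Group the remaining elements of $\Theta$ according to the lines that they span in $V^\sharp/U$. The elements on the $j$-th line are integer multiples of a common vector $v_j$. The event that one of them is hit has the form $\chi'(v_j)\in A_j$, where $A_j$ is a finite union of arcs whose measure is at most $2\eps$ times the number of these elements.

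These measures sum to at most $\lambda$. Consider a subspace of $V^\sharp/U$ of dimension $1\le r\le\lambda/\delta$. The remaining elements that map into it are outside $\Theta_0$. By Proposition~\ref{prop:model}(i), they lie in $\spn_{\Lambda^5h}(B,B')$ for some $B'\subseteq\Theta$ of size at most $r$. So by Lemma~\ref{lem:core}(ii), the corresponding measures sum to at most $\delta r$. For larger $r$ this bound is trivial. Theorem~\ref{thm:local}, applied in the lattice generated by the $v_j$, shows that there is no further hit with probability at least $e^{-6\lambda}$.
\end{proof}

To return to $V$, we use a form of Whitney's broken circuit cancellation~\cite{Whi} that needs no matroid axioms.

\begin{lemma}\label{lem:whitney}
Order $\Theta$ linearly, and let $\cl$ be any map from subsets of $\Theta$ to subsets of $\Theta$. Put $R(I):=\{\theta:\theta\in\cl(I_{>\theta})\}$, where $I_{>\theta}$ is the set of elements of $I$ larger than $\theta$. Then for every $Z\subseteq\Theta$,
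$$\one[Z=\emptyset]=\sum_{I\subseteq Z}(-1)^{|I|}\one[Z\cap R(I)=\emptyset].$$
\end{lemma}

\begin{proof}
We have $\one[Z=\emptyset]=\sum_{I\subseteq Z}(-1)^{|I|}$. On the sets $I\subseteq Z$ with $Z\cap R(I)\ne\emptyset$, adding or removing the largest element of $Z\cap R(I)$ is a sign-reversing involution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order $\Theta$ uniformly at random. Let $R^\sharp$ and $R$ be the maps of Lemma~\ref{lem:whitney} associated with $\cl^\sharp$ and with
$$\cl(I):=\cl^\sharp(I)\cup(\Theta\cap\spn_{H_1}(B_*,I)),$$
respectively. For $I\subseteq\Theta$, set
\begin{align*}
t(I)&:=\mu(I\subseteq Z,\ Z\cap R(I)=\emptyset),\\
t'(I)&:=\mu(I\subseteq Z,\ Z\cap R^\sharp(I)=\emptyset),\\
t^\sharp(I)&:=\mu^\sharp(I\subseteq Z,\ Z\cap R^\sharp(I)=\emptyset).
\end{align*}
Lemma~\ref{lem:whitney} gives
\begin{equation}\label{eq:compare}
|\mu(Z=\emptyset)-\mu^\sharp(Z=\emptyset)|\le\sum_I\E|t(I)-t^\sharp(I)|,
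\end{equation}
where the expectation is over the ordering.

If $I$ is not free, then the smallest element of $I$ involved in a given $H_1$-relation lies in $R(I)$, so $t(I)=0$. Similarly, $t'(I)=t^\sharp(I)=0$ if $I$ is not free in $V^\sharp$. Hence $t(I),t^\sharp(I)\le3(3\eps)^{|I|}$ for all $I$. The sets of size greater than $k$ therefore contribute at most $6\sum_{j>k}(2\lambda)^j/j!\le e^{-\lambda^2}$ to~\eqref{eq:compare}. By Proposition~\ref{prop:model}(ii), the smaller sets that are not good contribute $O(k\eta e^{2\lambda})$. It remains to consider good sets $I$ of size at most $k$.

\textbf{Comparing $t'$ with $t^\sharp$.} We may assume that $I\cap R^\sharp(I)=\emptyset$, since otherwise both vanish. Start with $I':=I$ and $H:=2H_1$, so that $\theta^\sharp\in\spn_H(B_*^\sharp,I'^\sharp)$ for all $\theta\in I\cup R^\sharp(I)$. Whenever $(B_*,I')$ has an $L^3H$-relation in $V$, delete from $I'$ an element involved in it, and replace $H$ by $(1+L^3)H$.

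There are at most $k$ deletions, so $L^3H\le H_2$ throughout. Each relation that we use does involve $I'$, by Lemma~\ref{lem:core}(i), and it lifts because $I$ is good. So the spanning property persists. At the end, $(B_*,I')$ is $L^3H$-independent in $V$, and hence also in $V^\sharp$. Each element of $I\cup R^\sharp(I)$ is given by the same coordinate vector with respect to this list in both spaces. Lemma~\ref{lem:fool}, applied with the box $Q\times\T^{|I'|}$, now gives
$$|t'(I)-t^\sharp(I)|\le2e^{-L^2}.$$
There are at most $(N+1)^k$ sets $I$, so these differences sum to at most $e^{-L^2/2}$.

\textbf{Comparing $t$ with $t'$.} Since $I$ is good, it is free in $V$ if and only if it is free in $V^\sharp$. We may therefore assume that it is free. The difference $t'(I)-t(I)$ is the $\mu$-measure of the event that $I\subseteq Z$ and that $Z$ meets $R(I)$ but not $R^\sharp(I)$. In this event, some $H_1$-relation on $(B_*,I,\theta)$ with $\theta\in Z$ fails to lift. So either $\mathcal N_I$ occurs or $|Z\cap\cl^\sharp(I)|>\eta^{-1}$.

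In the latter case, the smallest element of $Z\cap\cl^\sharp(I)$ must belong to $I$, since otherwise it would belong to $R^\sharp(I)$. For a fixed character, this has probability at most $k\eta$ over the ordering. Thus
$$\E|t'(I)-t(I)|\le\mu(\mathcal N_I)+3k\eta(3\eps)^{|I|}.$$
By Proposition~\ref{prop:model}(iii), these bounds sum to $O(k\eta e^{2\lambda})$.

Altogether the right side of~\eqref{eq:compare} is $O(e^{-\lambda^2})$. Lemma~\ref{lem:in-model} now gives
$$\mu(Z=\emptyset)\ge e^{-106\lambda}-O(e^{-\lambda^2})>0.$$
So some character of $V$ has no hits, and the stripes $\theta^{-1}E(\eps)$, for $\theta\in\Theta$, do not cover the plane. This holds whenever $|\Theta|\le\lambda/(2\eps)=\eps^{-1}(\log\eps^{-1})^{1/70}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The exponent}
There are two main sources of loss. The first is the exponent $15$ in Theorem~\ref{thm:local}. It would be interesting to know whether an absolute constant $\delta$ suffices to make the set in that theorem nonempty. The second is the search for a gap between heights in Lemma~\ref{lem:core}. Even without these losses, a core of rank $n$ leads in our argument to a field of degree up to $2^{O(n)}$, and we need this degree to be smaller than a power of $\eps^{-1}$. So $\eps^{-1}\log\eps^{-1}$ appears to be the natural limit of the method.

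\subsection{Rotations and dilations}
Kravitz and Leng~\cite{KL} showed that allowing dilations turns the Pyjama Problem into the Lonely Runner Problem. Only Section~\ref{sec:major} uses the fact that $\Theta$ lies on the unit circle. For the speeds $1,2,\dots,\lceil\eps^{-1}\rceil$, which do give a covering, that step fails because every prime up to $\eps^{-1}$ divides one of the speeds. On the circle, the identity $\theta\overline\theta=1$ prevents a prime from dividing the numerator of $\theta$ unless it also divides the denominator of $\overline\theta$. Such a denominator supplies the randomness needed to avoid a hit.

\end{document}
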